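# Causal Codes Achieve the Causal Rate-Distortion Function Within a Constant Factor for Every Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_c^{op}(D)$ be the least rate at which causal source codes attain mean squared error (MSE) $D$, and let $R_c^{it}(D)$ be the information-theoretic causal rate-distortion function (RDF). We prove that
$$R_c^{it}(D)\le R_c^{op}(D)\le C\,R_c^{it}(D)$$
for every stationary source of finite variance, in any dimension, and for every $D>0$. The constant $C$ is absolute; our proof gives $C=1500$. There is no additive term and no increase in distortion. Earlier general bounds carry an overhead per sample, which makes them uninformative at low rates and in continuous time. The result follows from a finite-horizon theorem that also covers non-stationary sources, continuous-time sources, and linear-quadratic control with non-Gaussian noise. It extends to every smooth, strongly convex distortion measure. The factor is then proportional to the condition number of the measure, and we show that this dependence is optimal. For Gaussian sources a simpler scheme gives the factor $2.1$ for causal codes and $4.2$ for zero-delay codes.

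## I. Introduction

A source code is *causal* if each reproduction sample depends only on the source samples observed so far [1]. The lossless coding of the reproduction may still introduce delay. If it does not, the code is *zero-delay*. Such constraints arise whenever the reproduction is used for tracking or control.

The optimal performance theoretically attainable (OPTA) by causal codes, $R_c^{op}(D)$, was characterized for memoryless sources by Neuhoff and Gilbert [1] and at high resolution by Linder and Zamir [2]. For sources with memory at general rates, one works instead with $R_c^{it}(D)$, the least mutual information rate across a causal test channel. This quantity goes back to Gorbunov and Pinsker [3]. It is a lower bound to the OPTA, and in general it is not achievable [4]. Its operational value therefore depends on how far above it the OPTA can lie.

For scalar Gaussian stationary sources, Derpich and Østergaard [5] bounded the gap by $0.254$ bit/sample. They also gave a zero-delay code within $1.254$ bits/sample of a stationary version of $R_c^{it}$. Additive bounds followed for vector sources and for linear control [6]–[8]. The most general one is due to Atay, Chandrasekaran and Kostina [9], who applied the strong functional representation lemma [10] at each time step. For long horizons their bound reads
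$$R_c^{op}\le R_c^{it}+\log_2(R_c^{it}+3.4)+2\quad\text{bits/sample},\tag{1}$$
for arbitrary sources and distortion measures. The recent one-shot characterization in [11] also has an additive gap.

None of these gaps vanishes with $R_c^{it}$. This matters whenever a source varies slowly compared with its sampling rate. If an Ornstein–Uhlenbeck process is sampled ever faster at a fixed distortion, the lower bound stays finite in bits per second, while all the upper bounds above diverge. Low-rate results exist for special sources, such as the memoryless Gaussian one [12]. In continuous time there are results for certain Markov sources when message timing is free of charge [13], [14]. To our knowledge, it was not known whether $R_c^{it}$ determines even the order of magnitude of the OPTA in general.

In this paper we show that it does, for every source, under MSE and under all distortion measures with comparable curvature bounds. The result cannot be obtained by simulating the test channel. Such a proof would apply to every distortion measure, and the statement is false for Hamming distortion. We instead build a different channel, which is silent most of the time and yet allows the decoder to estimate at least as well at every instant.

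Several ingredients have precedents. Barak, Braverman, Chen and Rao [15] split messages into nearly unbiased bits and cut a protocol tree where the accumulated divergence crosses a threshold. A weak channel can be dominated by an erasure channel, which is closely related to a comparison of $\chi^2$-divergences [16], [17]. A geometric waiting time is an unbiased estimate of a reciprocal probability [18]. The difficulty specific to our problem is that a test channel may adapt to its own past outputs, so that silence itself biases the decoder's posterior. Section IV shows how to remove this bias at a cost proportional to the mutual information.

Section II gives the definitions and Section III the main results. Section IV constructs the code. Section V treats Gaussian sources. Section VI contains examples, including lower bounds on the factor, and Section VII concludes. Most proofs are deferred to Sections VIII–XIV.

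### Notation

Information is measured in nats unless bits are specified. We write $X^k=(X_1,\dots,X_k)$, $\pi(f)=\int f\,d\pi$, and $\mathrm E[\,\cdot\,;\mathcal E]$ for an expectation restricted to the event $\mathcal E$. The binary entropy function is $H_b$. Source symbols lie in standard Borel spaces. Reproductions lie in a separable real Hilbert space $\mathbb H$.

## II. Preliminaries

Let $X=(X_1,\dots,X_n)$ be a source with an arbitrary joint law.

**Definition 1.** A *causal test channel* is a sequence $Y=(Y_1,\dots,Y_n)$ such that $Y^k\leftrightarrow X^k\leftrightarrow X$ is a Markov chain for every $k$.

**Definition 2.** A *randomized causal code* consists of a shared random variable $U$ independent of $X$, countably valued indices $Z_k=z_k(X^k,U)$, and reproductions $\hat Y_k=\psi_k(Z^k,U)$. Its *entropy* is $H(Z^n|U)$.

The output of such a code is a causal test channel, and
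$$I(X;\hat Y)\le I(X;Z^n|U)\le H(Z^n|U).\tag{2}$$

**Definition 3.** Let $\kappa\ge1$. A measurable distortion $d(x,y)\ge0$ is *$\kappa$-regular* if it is differentiable in $y$, if $\mathrm E\,d(X,0)<\infty$, and if for some $\alpha>0$ and all $x,y,y'$,
$$\frac{\alpha}{2}\|y'-y\|^2\le d(x,y')-d(x,y)-\langle\nabla d(x,y),y'-y\rangle\le\frac{\kappa\alpha}{2}\|y'-y\|^2.\tag{3}$$

Here $x$ is the whole source sequence. For any square-integrable $f$, the distortion $\|f(x)-y\|^2$ is 1-regular. Thus MSE in filtering, prediction and remote estimation is included.

Taking $y'=y-\nabla d(x,y)/(\kappa\alpha)$ in (3) gives $\|\nabla d\|^2\le2\kappa\alpha\,d$. Together with (3), this has three consequences. The gradient $\nabla d(X,y)$ is square-integrable for each fixed $y$. The mean $\mathrm E\,d(X,Y_k)$ is finite exactly when $Y_k\in L^2$. It is also a continuous function of $Y_k\in L^2$.

For a stationary source $X_1,X_2,\dots$ and a per-sample distortion $d(X_k,y)$, we use the quantities of [1], [5], in their one-sided form. Each is an infimum subject to the limit superior of the average distortion being at most $D$.

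- $R_c^{it}(D)$ is the infimum of $\limsup_n\frac1nI(X^n;Y^n)$ over causal test channels.
- $R_c^{op}(D)$ is the infimum of the expected code length per sample over deterministic reproductions $\hat Y_k=f_k(X^k)$, losslessly encoded with arbitrary delay.
- $R_{zd}^{op}(D)$ is the corresponding infimum over zero-delay codes. These send one word per sample from a prefix-free set, which may depend on earlier words and on shared dither. The set may consist of the empty word alone.

It is standard that $R_c^{it}$ is a lower bound to both operational functions. We denote by $D_0$ the infimum of the distortions of memoryless quantizers with finitely many levels. For MSE, $D_0=0$.

## III. Multiplicative Upper Bounds to $R_c^{op}$ from $R_c^{it}$

We first state the result for a finite horizon, and then for stationary sources.

**Theorem 1.** *Let $X$ be any source, let $d_1,\dots,d_n$ be $\kappa$-regular, and let $Y$ be a causal test channel with finite expected distortions. For every $\eta>0$ there is a randomized causal code with*
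$$H(Z^n|U)\le1500\,\kappa\,I(X;Y),\qquad \mathrm E\,d_k(X,\hat Y_k)\le\mathrm E\,d_k(X,Y_k)+\eta\quad(1\le k\le n).$$

The entropy bound does not depend on $\eta$, on $n$, or on the dimension.

**Theorem 2.** *For every stationary source, every $\kappa$-regular per-sample distortion, and every $D>D_0$,*
$$R_c^{it}(D)\le R_c^{op}(D)\le1500\,\kappa\,R_c^{it}(D).$$

Theorem 1 is proved in Section IV and Theorem 2 in Section XII. Using Theorem 2 at rates below one bit and (1) at higher rates, we find that under MSE the gap $R_c^{op}-R_c^{it}$ is $O(\log(1+R_c^{it}))$, uniformly over all sources and all rates.

Since Theorem 1 has no overhead per sample, it survives the passage to continuous time.

**Corollary 1.** *Let $X(t)$ and $Y(t)$, $0\le t\le1$, be $\mathbb H$-valued processes with right-continuous paths having left limits, and with $\mathrm E\int(\|X\|^2+\|Y\|^2)\,dt<\infty$. Suppose that $Y_{[0,t]}\leftrightarrow X_{[0,t]}\leftrightarrow X$ for all $t$. For every $\eta>0$ there is a randomized causal code, operating on a finite time grid, whose entropy is at most $1500\,I(X;Y)$ and whose output satisfies*
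$$\mathrm E\int_0^1\|X-\hat Y\|^2dt\le\mathrm E\int_0^1\|X-Y\|^2dt+\eta .$$

Theorem 1 also applies in closed loop. Consider the plant
$$\xi_{k+1}=\mathbf A_k\xi_k+\mathbf B_ku_k+w_k,\qquad 1\le k\le n.$$
The vectors $\xi_1,w_1,\dots,w_n$ are independent, with zero mean and finite variance, and otherwise arbitrary. The cost is a sum of expected quadratic forms, positive semidefinite in the states and positive definite in the inputs.

**Corollary 2.** *For every randomized state-feedback policy of finite cost and every $\eta>0$, there are an encoder and a controller with shared randomness whose cost is larger by at most $\eta$, and whose indices satisfy*
$$H(Z^n|U)\le1500\sum_{k=1}^nI(\xi^k;u_k\,|\,u^{k-1}).$$
*The directed information on the right is that of the original policy.*

Both corollaries are proved in Section XIII.

## IV. Obtaining the Code

Throughout this section we fix
$$\epsilon=\frac1{25\sqrt\kappa},\qquad\delta=\frac1{40\kappa},\qquad\bar\delta=\delta+\frac1{600\kappa}=\frac{2}{75\kappa}.$$

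### A. Two Reductions

Let $W$ be a causal test channel whose countable alphabet contains a symbol $\circ$, meaning silence. Define its *cost* as
$$\Psi(W)=2I(X;W)+\tfrac95\,\mathrm E\,\#\{t:W_t\ne\circ\}.$$
The first lemma says that such a channel can be simulated with an overhead per message rather than per sample.

**Lemma 1.** *There are $U$ independent of $X$ and indices $Z_t=z_t(X^t,U)$ such that $(X,Z)$ has the law of $(X,W)$ and $H(Z|U)\le\Psi(W)$.*

The second lemma lets us assume that the given test channel releases information in very small steps. Call a causal test channel $B=(B_1,\dots,B_m)$ with binary outputs *slow* if
$$g_v(x)\triangleq\Pr\{B_{t+1}=1\mid B^t=v,X=x\}\in\left[\tfrac{1-\epsilon}2,\tfrac{1+\epsilon}2\right]$$
for all $x$ and all binary strings $v$ of length $t<m$. By causality, $g_v(x)$ depends only on $x^{t+1}$.

**Lemma 2.** *In the setting of Theorem 1, one can repeat each source symbol finitely many times and find a slow channel $B$ for the resulting source, such that $I(X;B)\le I(X;Y)$ and*
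$$\mathrm E\,d_k(X,\phi_k(B^{t_k}))\le\mathrm E\,d_k(X,Y_k)+\eta$$
*for suitable functions $\phi_k$. Here $t_k$ is the position of the last repetition of $X_k$.*

These lemmas are proved in Sections VIII and IX.

### B. One Epoch

Fix a slow channel of length $m$, and let $\pi$ be the law of $X$. We view binary strings as the nodes of a tree. The depth of $v$ is $|v|$, and $v\prec w$ means that $v$ is a proper ancestor of $w$. Define
$$P_v(x)=\Pr\{B^{|v|}=v\mid X=x\},\qquad q_v=\pi(P_v),\qquad\pi_v(f)=\frac{\pi(P_vf)}{q_v}.$$
All the $P_v$ are strictly positive. For $|v|<m$, put
$$\bar g_v=\pi_v(g_v),\qquad h_v(x)=\frac{g_v(x)-\bar g_v}{\sqrt{\bar g_v(1-\bar g_v)}}.$$
Let $\Delta_v(x)$ be the Kullback–Leibler divergence of the Bernoulli law with mean $g_v(x)$ from that with mean $\bar g_v$. Then
$$I(X;B)=\mathrm E\sum_{t=1}^m\Delta_{B^{t-1}}(X).\tag{4}$$
We have $\bar g_v(1-\bar g_v)\ge(1-\epsilon^2)/4$, and the variance of $g_v$ under $\pi_v$ is at most $\epsilon^2/4$. With Pinsker's inequality, these facts give
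$$h_v^2\le\frac{2\Delta_v}{1-\epsilon^2}\le2.01\,\Delta_v,\qquad\pi_v(h_v^2)\le\frac{\epsilon^2}{1-\epsilon^2}\le\frac1{600\kappa}.\tag{5}$$

The tree is first pruned, off-line.

> **Procedure 1 (pruning).** Let $\mathcal L_0$ consist of the root, and let $S_0=1$. For $t=1,\dots,m$:
>
> *Step 1:* For $v\in\mathcal L_{t-1}$, set $a_v=\pi_v(h_v^2S_{t-1}^2)$.
>
> *Step 2:* Form the list $\mathcal K$ of all children of nodes in $\mathcal L_{t-1}$. Below, $S_{\mathcal K}=\sum_{w\in\mathcal K}P_w$ always refers to the current list.
>
> *Step 3:* Delete, one at a time, every $w$ with $A_w\triangleq\sum_{v\prec w}a_v\ge\delta$.
>
> *Step 4:* While some $w\in\mathcal K$ has $\pi_w(S_{\mathcal K}^2)<1/6$, delete one such $w$.
>
> *Step 5:* Set $\mathcal L_t=\mathcal K$ and $S_t=S_{\mathcal K}$.

Nodes in $\mathcal L_t$ are *live*, and deleted nodes are *stopping nodes*. Thus $S_t(x)$ is the probability that the channel output is still live at depth $t$ when $X=x$. It is nonincreasing in $t$. Step 4 ensures that
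$$\pi_v(S_t^2)\ge\tfrac16\qquad(v\in\mathcal L_t).\tag{6}$$
Let $\mathcal L=\bigcup_{t<m}\mathcal L_t$, and set $p_v=a_v/\bar\delta$ for $v\in\mathcal L$. By (5) and Step 3, the $p_v$ sum to at most one along any path.

A *copy* is a private simulation of the channel by the encoder, run from the root until it enters a stopping node. Different copies are conditionally independent given $X$. The encoder uses three *main* copies and a sequence of *auxiliary* copies.

Each auxiliary copy selects at most one node $V$ on its path. When it is about to leave $v\in\mathcal L$ and has not yet selected a node, it selects $v$ with probability $p_v/(1-A_v/\bar\delta)$. Hence
$$\Pr\{V=v\mid X=x\}=P_v(x)\,p_v.\tag{7}$$
On selecting $v$, it rounds $h_v(X)/\sqrt{a_v}$ at random to a neighbouring integer $\zeta$, without bias. Thus
$$\mathrm E[\zeta\mid x,v]=\frac{h_v(x)}{\sqrt{a_v}},\qquad\mathrm E[\zeta^2\mid x,v]\le\frac{h_v(x)^2}{a_v}+\frac14.\tag{8}$$
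The pair $(V,\zeta)$ is the *mark* of that copy. Nodes with $a_v=0$ are never selected.

> **Procedure 2 (encoding one epoch).** At each time $t=1,\dots,m$:
>
> *Step 1:* Advance each main copy by one bit. If any of the three enters a stopping node, set $T=t$, let $W_t$ consist of an end flag and the path of the first main copy, and end the epoch.
>
> *Step 2:* Otherwise advance the auxiliary copies in order, each to depth $t$ or to its stopping node, until one of them is live at depth $t$.
>
> *Step 3:* Let $W_t$ be the list of marks newly produced in Step 2. If there are none, let $W_t=\circ$.

Set $T=\infty$ if no main copy stops. The procedure uses only $X^t$ at time $t$. Step 2 terminates almost surely, because $S_t>0$ whenever that step is reached.

A mark is an amplified sample of what the channel measures weakly at one node. The number of auxiliary copies used up to time $t$ is geometric with mean $1/S_t(x)$. This compensates for the bias caused by the survival of the first main copy. The other two main copies end the epoch before this compensation becomes too noisy.

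In the analysis we identify $B$ with the first main copy, continued to depth $m$ according to the channel law. Let $M=(W_1,\dots,W_{\min(T,m)})$, and define
$$J=\mathrm E\sum_{t=1}^{\min(T,m)}\Delta_{B^{t-1}}(X).$$
This is the part of (4) that is used up during the epoch.

**Lemma 3.** *The epoch satisfies $\Psi(M)\le1500\,\kappa J$.*

**Lemma 4.** *For every $t\le m$, every $\kappa$-regular $d$ and every function $\phi$, there is a function $\psi$ with*
$$\mathrm E[d(X,\psi(W^t));T>t]\le\mathrm E[d(X,\phi(B^t));T>t].$$

These lemmas are proved in Sections X and XI.

### C. Concatenating Epochs

**Lemma 5.** *For every source law and every slow channel $B$, there is a countably valued causal test channel $W$ with $\Psi(W)\le1500\,\kappa I(X;B)$ and the following property. For every $t$, every $\kappa$-regular $d$ and every $\phi$, some $\psi$ satisfies*
$$\mathrm E\,d(X,\psi(W^t))\le\mathrm E\,d(X,\phi(B^t)).$$

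*Proof.* We use induction on $m$. The case $m=0$ is trivial.

Run one epoch. If it ends, then $T\ge1$, and $M$ determines $T$ and $B^T$. Given $M$, the bits $B_{T+1},\dots,B_m$ form a shorter slow channel, with the same functions $g_v$, for the source law $P_{X|M}$. Continue $W$ with the channel supplied by the induction hypothesis. There are only countably many values of $M$ to consider.

Mutual information is at most the average divergence from any fixed output law. Using the law defined by the $\bar g_v$, and then (4), we get
$$I(X;B_{T+1},\dots,B_m\mid M)\le\mathrm E\sum_{T<t\le m}\Delta_{B^{t-1}}(X)=I(X;B)-J.$$
By the chain rule, $\Psi(W)$ equals $\Psi(M)$ plus the expected cost of the continuation. Lemma 3 therefore gives
$$\Psi(W)\le1500\,\kappa J+1500\,\kappa\,\big(I(X;B)-J\big).$$

For the distortion, use Lemma 4 on $\{T>t\}$. On $\{T\le t\}$, apply the induction hypothesis separately for each value of $M$, with the known prefix $B^T$ substituted into $\phi$. ∎

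*Proof of Theorem 1.* Apply Lemma 2, then Lemma 5, then Lemma 1. Finally, group the indices produced during the repetitions of $X_k$ into one index. ∎

## V. Closed-Form Factors for Gaussian Sources

For Gaussian sources, a subtractively dithered scalar quantizer that is switched on at random times gives much smaller constants. Put
$$c_1=2\ln\frac{\pi e}{3}<2.1,\qquad c_2=\frac43\ln\frac{8\pi e}{3}<4.2 .$$

**Theorem 3.** *Let $X_1,\dots,X_n$ be jointly Gaussian finite-dimensional vectors, and let $Y$ be a causal test channel with finite MSE. There is a randomized causal code with entropy at most $c_1I(X;Y)$. There is also a zero-delay code with expected total length at most $c_2I(X;Y)/\ln2$ bits. Both have MSE no larger than that of $Y$ at every time. Consequently, for stationary Gaussian sources of any finite dimension and all $D>0$,*
$$R_c^{op}(D)\le c_1R_c^{it}(D),\qquad R_{zd}^{op}(D)\le c_2R_c^{it}(D).$$

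The proof is in Section XIV.

## VI. Examples

### A. A Gauss–Markov Source

Consider the first-order source with pole $0.9$ and unit innovation variance used in [5]. At $D=4$, the formula of [5] gives $R_c^{it}=\frac12\log_2(0.81+1/4)\approx0.042$ bit/sample. The additive bounds are then about $0.297$ bit/sample for causal codes and $1.297$ for zero-delay codes. Theorem 3 gives $0.088$ and $0.176$, respectively.

### B. The Factor Must Grow Linearly with $\kappa$

**Proposition 1.** *For the memoryless source uniform on $\{-1,1\}$ and every $\kappa\ge1$, there is a $\kappa$-regular distortion for which*
$$\sup_D\frac{R_c^{op}(D)}{R_c^{it}(D)}\ge\frac{2\ln2}{3}\,\kappa.$$
*For MSE the supremum is at least $2\ln2$.*

*Proof.* Let $\varphi$ be the even, continuously differentiable function with $\varphi(0)=0$, with $\varphi''=1$ on $(-1/\kappa,1/\kappa)$, and with $\varphi''=1/\kappa$ elsewhere. Then $\varphi(1)\le3/(2\kappa)$. Its convex conjugate $\varphi^*$ has second derivative between $1$ and $\kappa$. Hence
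$$d(x,y)=\varphi^*(y)-xy+\varphi(1)$$
is nonnegative and $\kappa$-regular. When the posterior mean of $X_k$ is $\mu$, the least expected distortion is $\varphi(1)-\varphi(\mu)$.

Take $0<\mu<1/\kappa$. A binary symmetric channel with crossover probability $(1-\mu)/2$ attains $D=\varphi(1)-\mu^2/2$, with mutual information $\mu^2/2+O(\mu^4)$.

For a causal code, let $s_k$ be the probability of those pasts $X^{k-1}$ for which the two values of $X_k$ give different reproductions. As in [1],
$$H(\hat Y^n)\ge\sum_kH(\hat Y_k|X^{k-1})=\ln2\sum_ks_k.$$
The distortion at time $k$ is at least $(1-s_k)\varphi(1)$. Therefore $R_c^{op}(D)\ge\mu^2\ln2/(2\varphi(1))$.

Letting $\mu\to0$ shows that the supremum is at least $\ln2/\varphi(1)$. For $\kappa=1$ we have $d=(x-y)^2/2$ and $\varphi(1)=1/2$. ∎

**Remark 1.** For the same source under Hamming distortion, $R_c^{op}(D)=(1-2D)\ln2$ and $R_c^{it}(D)=\ln2-H_b(D)$. Their ratio is unbounded as $D\to1/2$. Some hypothesis on the distortion is therefore necessary.

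**Remark 2.** Theorem 2 cannot hold for $R_{zd}^{op}$ with general sources. Take a memoryless Bernoulli($p$) source and MSE $D=p(1-p)/2$. At least half of the words must be nonempty, whereas $R_c^{it}(D)\le H_b(p)\to0$ as $p\to0$.

## VII. Conclusions

Under MSE, the information-theoretic causal RDF determines the OPTA of causal codes up to an absolute factor, for every source and at every distortion. The underlying bound is uniform in the horizon, the dimension and the sampling rate. For $\kappa$-regular distortions, the best universal factor lies between $0.46\kappa$ and $1500\kappa$. We have not determined its exact value. For MSE it is at least $2\ln2$, and for Gaussian sources it is below $2.1$.

## VIII. Proof of Lemma 1

We begin with one binary output. We use its threshold representation, whose entropy is the level-set integral studied in [10], [11].

Let $s(X)\in[0,1]$ have mean $p$, let $U$ be uniform on $[0,1]$ and independent of $X$, and let $C=\mathbf 1\{U<s(X)\}$. We claim that
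$$H(C|U)\le2I(X;C)+\tfrac95\,p.\tag{9}$$
We may assume $p>0$. With $\Phi(u)=\Pr\{s(X)>u\}$, we have $H(C|U)=\int_0^1H_b(\Phi(u))\,du$. For every $\rho>0$,
$$H_b(\Phi)\le\Phi\ln\frac1\Phi+\Phi\le\Phi\ln\frac1\rho+\rho.$$
Choose $\rho=(1+u/p)^{-2}$ and put $r=s(X)/p$, so that $\mathrm E\,r=1$. Integration gives
$$H(C|U)\le2p\,\mathrm E[(1+r)\ln(1+r)-r]+p.$$
The inequality $H_b\le\ln2$ implies $(1+r)\ln(1+r)\le r\ln r+(1+r)\ln2$. Hence
$$H(C|U)\le2p\,\mathrm E[r\ln r]+(4\ln2-1)p.$$
The term $p\,\mathrm E[r\ln r]$ is the contribution of $C=1$ to $I(X;C)$, and the contribution of $C=0$ is nonnegative. Since $4\ln2-1<9/5$, (9) follows.

Now number the non-silent symbols $1,2,\dots$. Generate $W_t$ by asking in turn whether $W_t=1$, whether $W_t=2$, and so on, until an answer is affirmative. If none is, then $W_t=\circ$. Given the earlier answers and $X$, the probability of an affirmative answer is a function of $X^t$. Realize each answer by comparing this probability with a fresh uniform variable, and let $U$ be the collection of these variables.

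Each fresh variable is independent of $X$ and of the earlier answers. Thus (9) applies conditionally on those answers. Conditioning on the rest of $U$ can only reduce the entropy. Sum over all questions, using the chain rules and monotone convergence. The information terms add up to $I(X;W)$, and the probabilities add up to the expected number of non-silent outputs. ∎

## IX. Proof of Lemma 2

Each $Y_k$ is in $L^2$. By continuity, it can be replaced by a finitely valued function of itself at a distortion cost of at most $\eta/2$. Represent that value by a nonempty binary word. At time $k$, send each of its bits $L$ times through independent binary symmetric channels with crossover probability $(1-\epsilon)/2$. Repeat $X_k$ once for each channel use, and let $B$ be the sequence of outputs.

Then $B$ is causal, and $I(X;B)\le I(X;Y)$ by data processing. Each $g_v(x)$ is an average of the two numbers $(1\pm\epsilon)/2$, so $B$ is slow.

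Let $\phi_k$ decode by majority vote, mapping unused words to $0$. Its error probability tends to zero as $L\to\infty$. It takes finitely many values $y$, and $d_k(X,y)$ is integrable for each of them. Hence the added distortion is below $\eta/2$ for large $L$. ∎

## X. Proof of Lemma 3

For $v\in\mathcal L$, put $\omega_v=P_vS_{|v|}^2$. Given $X=x$, each main copy takes a step from $v$ during the epoch with probability $\omega_v(x)$. Therefore $J=\sum_{v\in\mathcal L}\pi(\omega_v\Delta_v)$. By (5),
$$\Lambda\triangleq\sum_{v\in\mathcal L}q_va_v=\sum_{v\in\mathcal L}\pi(\omega_vh_v^2)\le2.01\,J.\tag{10}$$

*The final message.* Let $Q_1$ and $Q_2$ be the sums of $q_w$ over the nodes deleted in Steps 3 and 4 of Procedure 1, respectively. No stopping node is an ancestor of another. Hence
$$Q_1\le\frac1\delta\sum_{w\text{ stopping}}q_wA_w\le\frac\Lambda\delta.$$

Let $s_w$ be the function $S_{\mathcal K}$ just before $w$ is deleted. The deletion replaces it by $s_w-P_w$, and so lowers its cube by at most $3P_ws_w^2$. Passing from nodes to their children does not change the sum. Thus
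$$\Pr\{T\le m\}=\pi(1-S_m^3)\le3\sum_{w\text{ stopping}}q_w\pi_w(s_w^2)\le3Q_1+\tfrac12Q_2.$$
Also $Q_2\le\pi(1-S_m)\le\Pr\{T\le m\}$. It follows that
$$\Pr\{T\le m\}\le6Q_1\le240\,\kappa\Lambda.\tag{11}$$

*The auxiliary copies.* Fix $X=x$. We may regard the auxiliary copies, with their marks, as an i.i.d. sequence drawn in advance, independently of the main copies. When $\mathcal L_s$ is nonempty, let $N_s$ be the index of the first auxiliary copy that is live at depth $s$. It is a stopping time for this sequence, with mean $1/S_s$.

Let $T'=\min(T-1,m)$. With the convention $S_{m+1}=0$, we have $\Pr\{T'=s\mid x\}=S_s^3-S_{s+1}^3$. When $T'=s$, the copies $1,\dots,N_s$ have been run, up to depth $s$.

Let $v\in\mathcal L_t$ with $t<m$. By Wald's identity, the expected number of auxiliary steps taken from $v$ is
$$P_v\sum_{s>t:\,S_s>0}\frac{S_s^3-S_{s+1}^3}{S_s}\le P_v\int_0^{S_t}3z\,dz=\tfrac32\,\omega_v.\tag{12}$$
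In the same way, (7) shows that the expected number of marks at $v$ is at most $\frac32p_v\omega_v$. Since $\pi(\omega_v)\le q_v$,
$$\mathrm E\,\#\{\text{marks}\}\le\frac{3\Lambda}{2\bar\delta}=56.25\,\kappa\Lambda.\tag{13}$$

*The mutual information.* Let $\Xi$ be the record of all random choices made in the epoch, in order. These are the channel bits, the selection decisions and the roundings. By (12), $\Xi$ has finite expected length. It determines $M$. The type of each choice, and the node at which it is made, are determined by the earlier choices.

Define a reference law for $\Xi$ that does not involve $x$. It draws a channel bit at $v$ with mean $\bar g_v$. It makes the selection decisions as before. It draws $\zeta=j$ with probability proportional to $e^{-j^2}$.

Then $I(X;\Xi)$ is at most the average divergence from this reference law. By the chain rule, that divergence is the expected sum of the following contributions.

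- A channel bit at $v$ contributes $\Delta_v(x)$. The total is $3J$ for the main copies, and at most $\frac32J$ for the auxiliary copies, by (12).
- A selection decision contributes zero.
- A rounding at $v$ contributes at most $h_v(x)^2/a_v+0.83$, by (8) and because $\ln\sum_je^{-j^2}<0.58$.

Since $\pi(\omega_vh_v^2)=q_va_v$, the roundings contribute at most $\frac32\cdot1.83\,\Lambda/\bar\delta\le103\,\kappa\Lambda$ in total. Hence
$$I(X;M)\le\tfrac92J+103\,\kappa\Lambda.$$

Every non-silent output is the final message or contains a mark. Combining the last bound with (10), (11) and (13), we obtain
$$\Psi(M)\le9J+\left(206+\tfrac95\cdot296.25\right)\kappa\Lambda\le9J+740\,\kappa\Lambda\le1500\,\kappa J.\qquad∎$$

## XI. Proof of Lemma 4

If $\mathcal L_t$ is empty, there is nothing to prove. Otherwise $S\triangleq S_t$ is positive.

Let $b$ minimize the continuous, strongly convex function $y\mapsto\pi(d(\cdot,y)S^2)$. Put $f(x)=\nabla d(x,b)$ and $F=fS^2$. By (3) and the minimality of $b$, we have $\pi(F)=0$. Define
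$$G=\sum_{v\in\mathcal L,\ |v|<t}q_v\|\pi_v(h_vF)\|^2.$$
We show that, on $\{T>t\}$, no function of $B^t$ improves on the constant $b$ by more than $3G/\alpha$. We then show that the marks improve on it by at least as much.

*The gain of the test channel.* Let $v0$ and $v1$ be the children of $v$. Bayes' rule gives
$$\pi_{v1}(F)=\pi_v(F)+\frac{\pi_v((g_v-\bar g_v)F)}{\bar g_v},\qquad\pi_{v0}(F)=\pi_v(F)-\frac{\pi_v((g_v-\bar g_v)F)}{1-\bar g_v}.$$
Consequently,
$$q_{v0}\|\pi_{v0}(F)\|^2+q_{v1}\|\pi_{v1}(F)\|^2=q_v\|\pi_v(F)\|^2+q_v\|\pi_v(h_vF)\|^2.$$
Sum this over the live nodes of depth less than $t$. Use $\pi(F)=0$ at the root, and drop the nonnegative terms of the stopping nodes. The result is
$$\sum_{v\in\mathcal L_t}q_v\|\pi_v(F)\|^2\le G.\tag{14}$$

For $v\in\mathcal L_t$, we have $\Pr\{B^t=v,\,T>t\mid x\}=P_v(x)S(x)^2$. Write $y_v=\phi(v)-b$. The lower bound in (3), followed by (6) and (14), yields
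$$\begin{aligned}\mathrm E[d(X,\phi(B^t))-d(X,b);T>t]&\ge\sum_{v\in\mathcal L_t}q_v\Big(\langle\pi_v(F),y_v\rangle+\frac\alpha2\pi_v(S^2)\|y_v\|^2\Big)\\&\ge-\frac1{2\alpha}\sum_{v\in\mathcal L_t}q_v\frac{\|\pi_v(F)\|^2}{\pi_v(S^2)}\ \ge\ -\frac{3G}\alpha.\end{aligned}\tag{15}$$

*The decoder.* Suppose $|v|<t$ and $a_v=0$. Then $h_v=0$ almost everywhere, so $v$ does not contribute to $G$. In what follows, sums over $v$ range over the live nodes with $|v|<t$ and $a_v>0$. For these nodes set
$$\gamma_v=\frac{\pi_v(h_vF)}{\sqrt{a_v}}.$$

For an auxiliary copy, let $\beta=\zeta\gamma_V$ if it has a mark with $|V|<t$, and let $\beta=0$ otherwise. With $N_t$ as in Section X, put
$$\Gamma=\sum_{i=1}^{N_t}\beta_i.$$
On $\{T>t\}$, this is the sum of $\zeta\gamma_V$ over all marks received by time $t$. It is therefore a function of $W^t$. Given $X=x$, it is independent of the event $\{T>t\}$, which has probability $S(x)^3$.

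*First moment.* Write $\mathrm E_x$ for expectation given $X=x$. Wald's identity, (7) and (8) give
$$\mathrm E_x\Gamma=\frac{\mathrm E_x\beta}{S}=\frac1S\sum_vP_v\,p_v\frac{h_v}{\sqrt{a_v}}\gamma_v.$$
Therefore
$$\mathrm E[\langle f,\Gamma\rangle;T>t]=\sum_vq_vp_v\frac{\langle\pi_v(h_vF),\gamma_v\rangle}{\sqrt{a_v}}=\frac G{\bar\delta}.\tag{16}$$

*Second moment.* Let $\mathcal D$ be the event that the first auxiliary copy is not live at depth $t$. Given $x$, it has probability $1-S$. Moreover $\Gamma=\beta_1+\mathbf 1_{\mathcal D}\Gamma'$, where $\Gamma'$ has the law of $\Gamma$ and is independent of the first copy. All moments are finite, because $\beta$ is bounded and $N_t$ is geometric. Expanding the square gives
$$S\,\mathrm E_x\|\Gamma\|^2=\mathrm E_x\|\beta\|^2+\frac2S\big\langle\mathrm E_x[\beta_1\mathbf 1_{\mathcal D}],\mathrm E_x\beta\big\rangle,$$
and hence
$$S^3\,\mathrm E_x\|\Gamma\|^2\le S^2\,\mathrm E_x\|\beta\|^2+2S\,(\mathrm E_x\|\beta\|)^2.\tag{17}$$

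Let $\mathcal M$ be the event that the copy has a mark with $|V|<t$. On $\mathcal M$, put $\tilde S=S_{|V|}(x)$, so that $\tilde S\ge S$.

A mark at depth $j$ or more requires the copy to be live at depth $j$, which has probability $S_j(x)$. Apply this to the first $j$ with $S_j(x)\le u$, if there is one. We obtain $\Pr\{\mathcal M,\ \tilde S\le u\mid x\}\le u$ for all $u>0$. It follows that
$$\mathrm E_x[\tilde S^{-2};\mathcal M]=\int_0^{1/S}2z\Pr\{\mathcal M,\ \tilde S\le1/z\mid x\}\,dz\le\frac2S.$$
By the Cauchy–Schwarz inequality,
$$(\mathrm E_x\|\beta\|)^2\le\frac2S\,\mathrm E_x[\|\beta\|^2\tilde S^2;\mathcal M].$$
Thus the right-hand side of (17) is at most $5\,\mathrm E_x[\|\beta\|^2\tilde S^2;\mathcal M]$. Integrate over $x$, using (7), (8) and the definition of $a_v$:
$$\mathrm E[\|\Gamma\|^2;T>t]\le5\sum_vq_vp_v\|\gamma_v\|^2\,\pi_v\!\left(\Big(\frac{h_v^2}{a_v}+\frac14\Big)S_{|v|}^2\right)\le\frac{25}4\cdot\frac G{\bar\delta}.\tag{18}$$

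*Comparison.* Let $\psi(W^t)=b-\tau\Gamma$, with $\tau=4/(25\kappa\alpha)$. The upper bound in (3), together with (16) and (18), gives
$$\mathrm E[d(X,\psi(W^t))-d(X,b);T>t]\le\Big(-\tau+\frac{25\kappa\alpha}8\tau^2\Big)\frac G{\bar\delta}=-\frac{2G}{25\kappa\alpha\bar\delta}=-\frac{3G}\alpha.$$
Comparing this with (15) proves the lemma. ∎

## XII. Proof of Theorem 2

Only the upper bound needs proof. Assume that $R=R_c^{it}(D)$ is finite, and fix $\eta>0$. For some $n$ there is a causal test channel with $I(X^n;Y^n)\le n(R+\eta)$ and average distortion at most $D+\eta$. Theorem 1 gives a randomized code with entropy at most $1500\kappa n(R+\eta)$ and average distortion at most $D+2\eta$.

Each value of $U$ defines a deterministic code, and hence a point (entropy, distortion) in the plane. The mean of this random point lies in the convex hull of its range. By Carathéodory's theorem, it is a convex combination of the points of three deterministic codes.

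Apply these three codes to successive blocks of $n$ samples, in the corresponding proportions. By stationarity, each performs equally on every block. Lossless coding of long groups of blocks then gives
$$R_c^{op}(D+3\eta)\le1500\,\kappa(R+\eta)+\eta.$$

Since $D>D_0$, some fixed quantizer with finitely many levels has distortion $D_1<D$. Using it on a fraction $3\eta/(D+3\eta-D_1)$ of the blocks restores distortion $D$, and adds $O(\eta)$ to the rate. Let $\eta\to0$. ∎

## XIII. Proofs of Corollaries 1 and 2

*Corollary 1.* Put $t_k=k/n$. Let $X_k$ be the path of $X$ on $[0,t_k]$, and let $Y_k$ be the average of $Y$ over $[t_{k-1},t_k]$. This is a causal test channel whose mutual information is at most $I(X;Y)$.

Consider the step process equal to $0$ on $[0,t_1)$ and to $Y_k$ on $[t_k,t_{k+1})$. Delayed averaging is a contraction on $L^2([0,1];\mathbb H)$ and converges strongly to the identity. Hence the step process converges to $Y$ in $L^2(dt\times dP)$.

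Choose $n$ large, and apply Theorem 1 to the 1-regular distortions
$$d_k(x,y)=\int_{t_k}^{t_{k+1}}\|x(t)-y\|^2dt\quad(k<n),\qquad d_n(x,y)=\|y\|^2.\qquad∎$$

*Corollary 2.* Write $\xi_k=X_k+m_k$, where $X_k$ is the state under zero input and $m_k$ is a linear function of $u^{k-1}$. Under any policy, $u^n$ is a causal test channel for $X=X^n$. Therefore
$$I(X;u^n)=\sum_kI(X^k;u_k|u^{k-1})=\sum_kI(\xi^k;u_k|u^{k-1}).$$

Completion of squares with the Riccati recursion gives matrices $\mathbf K_k$ and $\mathbf M_k\succ0$ with the following property. Every square-integrable policy has a cost equal to a fixed constant plus
$$\sum_k\mathrm E\|\mathbf M_k^{1/2}(u_k+\mathbf K_k\xi_k)\|^2=\sum_k\mathrm E\|\mathbf M_k^{1/2}\mathbf K_kX_k-Y_k\|^2,$$
where $Y_k=-\mathbf M_k^{1/2}(u_k+\mathbf K_km_k)$ is a function of $u^k$.

Apply Theorem 1 to $Y$, with $\eta/n$ in place of $\eta$. The new controller uses
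$$u_k=-\mathbf K_km_k-\mathbf M_k^{-1/2}\hat Y_k,$$
with $m_k$ computed from its own past inputs. The encoder can reproduce those inputs, and so it can recover $X_k$ from $\xi_k$. ∎

## XIV. Proof of Theorem 3

We may assume that $X$ has zero mean and that $I(X;Y)<\infty$.

Replace $Y$ by the jointly Gaussian vector with the same first and second moments. This preserves the MSE and does not increase the mutual information [5, Lemma 1]. It also preserves causality, because $Y^k$ remains uncorrelated with $X-\mathrm E[X|X^k]$.

List the scalar components of $Y$ in time order as $y_1,\dots,y_m$. Linear regression gives
$$y_t=\mathbf c_t^TX+(\text{an affine function of }y^{t-1})+\nu_t,$$
where the $\nu_t$ are Gaussian and independent of each other and of $X$. If $y_t$ is a component of $Y_k$, then by causality $\mathbf c_t^TX$ can be taken to involve only $X^k$.

Let $\mathbf P_t$ be the covariance of $X$ given $y^t$, and put $v_t=\mathbf c_t^T\mathbf P_{t-1}\mathbf c_t$ and $I_t=I(X;y_t|y^{t-1})$. Steps with $v_t=0$ can be skipped. For the other steps,
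$$\mathbf P_t=\mathbf P_{t-1}-\lambda_t\frac{\mathbf P_{t-1}\mathbf c_t\mathbf c_t^T\mathbf P_{t-1}}{v_t},\qquad\lambda_t=1-e^{-2I_t}\le2I_t.\tag{19}$$

We construct estimates $\hat X_t$ of the whole vector $X$ whose errors have second-moment matrix $\mathbf P_t$. The construction uses the averaging behind the Riccati recursion for intermittent observations [19], which was combined with dithered quantization in [20].

Start from $\hat X_0=0$. Fix $\theta\in(0,1)$ and put $\theta_t=\max(\theta,\lambda_t)$. A fresh shared coin makes step $t$ active with probability $\lambda_t/\theta_t$. At an inactive step, nothing is sent and the estimate is unchanged.

At an active step, the encoder applies a subtractively dithered uniform quantizer to $e_t=\mathbf c_t^T(X-\hat X_{t-1})$. The step size is chosen so that the noise variance is $v_t(1-\theta_t)/\theta_t$. The output is $e_t+\nu_t'$, where $\nu'_t$ is uniform, has zero mean, and is independent of $(X,\hat X_{t-1})$. Both ends set
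$$\hat X_t=\hat X_{t-1}+\frac{\theta_t}{v_t}\mathbf P_{t-1}\mathbf c_t\,(e_t+\nu_t').$$
An active step changes the second-moment matrix as in (19), with $\theta_t$ in place of $\lambda_t$. Averaging over the coin gives exactly (19). The code therefore attains the minimum MSE of the Gaussian test channel at every time.

Given the dither, the entropy of the quantizer index equals $I(e_t;e_t+\nu_t')$ [21]. Since $\mathrm E\,e_t^2=v_t$, the maximum-entropy property of the Gaussian law bounds it by
$$-\tfrac12\ln(1-\theta_t)+\ell,\qquad\ell=\tfrac12\ln\frac{\pi e}6.$$
The expected cost of step $t$ is thus at most
$$\frac{\lambda_t}{\theta_t}\Big(-\tfrac12\ln(1-\theta_t)+\ell\Big)\le\frac{2\ell-\ln(1-\theta)}{\theta}\,I_t.\tag{20}$$
For $\lambda_t\le\theta$, inequality (20) follows from $\lambda_t\le2I_t$. For $\lambda_t>\theta$, its left side equals $I_t+\ell$, and it follows from $2I_t>\theta$ and $-\ln(1-\theta)\ge\theta$.

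Summing (20) over $t$ with $\theta=1/2$ gives the factor $c_1$.

For a zero-delay code, encode each index at once with a prefix-free code conditioned on the dither. This adds at most $\ln2$ nats per active step, so (20) holds with $\ell+\ln2$ in place of $\ell$. Taking $\theta=3/4$ gives the factor $c_2$.

The statements for stationary sources follow by repeating the code on successive blocks, as in Section XII. In the zero-delay case the shared randomness is kept, and no further lossless coding is needed. ∎
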